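\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\sol}{\mathcal T}\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\Q}{\mathsf Q}\newcommand{\hk}{\mathsf p}\newcommand{\rt}{\mathsf q}
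\newcommand{\eps}{\varepsilon}\newcommand{\jh}{\langle h\rangle}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\hat}{\widehat}

\title[The Obukhov--Corrsin spectrum of a single realization]{The Obukhov--Corrsin spectrum of a single realization of passive scalar turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Obukhov--Corrsin spectrum of the forced Kraichnan model on $\T^d$, $d\ge2$, holds for the individual scalar field, and not only for its ensemble average. Almost surely, at all times in a given interval and all large wavenumbers in the inertial range, the Fourier mass on an annulus of fixed aspect ratio is comparable to the predicted value, with no logarithmic loss. The prefactor is the instantaneous dissipation rate. We show that this rate is H\"older continuous in time and has positive and negative moments of every order, uniformly in the diffusivity. These results cover isotropic, shear and lacunary noises. For isotropic noise we obtain exact asymptotics with an explicit constant.
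\end{abstract}

\maketitle

\section{Introduction}

A scalar that is stirred by a rough incompressible flow and replenished at large scales is expected to develop a power-law spectrum. This prediction of Obukhov~\cite{Obu49} and Corrsin~\cite{Cor51} is the passive counterpart of Kolmogorov's 1941 theory. For Kraichnan's white-in-time velocity~\cite{Kra68} with spatial regularity $\alpha\in(0,1)$, it reads
\begin{equation}\label{eq:OC}
|\hat\theta(k)|^2\approx C_{\rm OC}\,\eps\,|k|^{-d-2(1-\alpha)},
\end{equation}
where $\eps$ is the rate at which the scalar variance is dissipated.

Rowan~\cite[Theorem 1.6]{Row25} proved a version of~\eqref{eq:OC} on the torus, for an isotropic noise and for a noise made of shears. In his theorem the left side is averaged over the invariant measure and summed over an annulus whose aspect ratio is a power of $\log|k|$. The upper and lower bounds differ by another power of $\log|k|$.

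A measured spectrum, however, is computed from one field. A lower bound on an expectation gives no lower bound for a typical field, since the expectation might be carried by rare bursts of small-scale activity. The scalar is expected to be intermittent~\cite{GK95,FGV01}, so this is a real concern. The goal of this work is to prove~\eqref{eq:OC} for the field itself. We remove the expectation and the logarithms, we treat all times simultaneously, and we identify the prefactor.

\subsection{Results for two Kraichnan models}

Let $d\ge2$, $\T^d=\R^d/\Z^d$ and $\kappa\in(0,1]$. We consider the Stratonovich equation
\begin{equation}\label{eq:forced}
d\theta_t=\kappa\Delta\theta_t\,dt-\circ\,du_t\cdot\nabla\theta_t+F\,dW_t .
\end{equation}
Here $F\in L^2(\T^d)$ is real with zero mean, and $W$ is a standard Brownian motion. The field $u$ is a centred Brownian vector field, independent of $W$, with
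\begin{equation}\label{eq:noise}
\E\,u_1(x)\otimes u_1(y)=\sum_{j\in\Z^d\setminus\{0\}}w_j^2\cos\big(2\pi j\cdot(x-y)\big)\,\Pi_{j^\perp},\qquad w_j=w_{-j},
\end{equation}
where $\Pi_{j^\perp}$ is the orthogonal projection onto $j^\perp$. The equation has a unique invariant measure on zero-mean functions~\cite[Proposition 1.10]{Row25}. In this section $\theta$ is the stationary solution, and
\[
\eps_t:=2\kappa\|\nabla\theta_t\|_{L^2}^2
\]
is its instantaneous dissipation rate. The energy balance gives $\E\eps_t=\|F\|_{L^2}^2$.

\begin{definition}[Two Kraichnan models]\label{def:models}
Let $\alpha\in(0,1)$, and let $\ell:[1,\infty)\to(0,\infty)$ be continuous and slowly varying. The \emph{isotropic model} has $w_j^2=|j|^{-d-2\alpha}\ell(|j|)$. The \emph{shear model} has $w_j^2=|j|^{-1-2\alpha}\ell(|j|)$ for $j$ on one of the first two coordinate axes, and $w_j=0$ otherwise. In both cases we set
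\[\lambda_N:=N^{2(1-\alpha)}\ell(N).\]
\end{definition}

The two models of~\cite{Row25} have $\ell(r)$ proportional to $(1+\log r)^{-2}$. The classical choice is $\ell=1$.

\begin{theorem}[Obukhov--Corrsin spectrum of a realization]\label{thm:special}
For either model there are constants $C,K>1$ with the following property. For every nonzero $F\in C^2(\T^d)$ of zero mean and every $\kappa\in(0,1]$ there is a random variable $Z\ge1$, each moment of which is bounded independently of $\kappa$, such that almost surely, for all $t\in[0,1]$, we have $Z^{-1}\le\eps_t\le Z$ and
\begin{equation}\label{eq:annuli}
C^{-1}\frac{\eps_t}{\lambda_N}\le\sum_{N/K\le|k|\le KN}|\hat\theta_t(k)|^2\le C\,\frac{\eps_t}{\lambda_N}
\qquad\text{for all $N\ge Z$ with }\kappa N^2\le\lambda_N .
\end{equation}
\end{theorem}

The condition $\kappa N^2\le\lambda_N$ defines the inertial range. For every $n$, the theorem says that outside an event of probability $C_{n,F}N_0^{-n}$, the law~\eqref{eq:annuli} holds at all times in $[0,1]$ and at all inertial wavenumbers above $N_0$. For the isotropic model the two bounds can be replaced by an asymptotic formula.

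\begin{theorem}[Exact asymptotics]\label{thm:exact}
Consider the isotropic model with $F$ as in Theorem~\ref{thm:special}, and let $\chi\in C_c(\R^d\setminus\{0\})$. As $N\to\infty$ and $\kappa N^2/\lambda_N\to0$,
\begin{equation}\label{eq:exact}
\sup_{t\in[0,1]}\Big|\lambda_N\sum_k\chi(k/N)|\hat\theta_t(k)|^2-C_{\rm OC}\,\eps_t\int_{\R^d}\frac{\chi(\xi)\,d\xi}{|\xi|^{d+2(1-\alpha)}}\Big|\longrightarrow0
\end{equation}
in $L^p(\Omega)$ for every $p<\infty$, where
\[
C_{\rm OC}=\frac{\alpha\sin(\pi\alpha)\,\Gamma(\frac d2+1+\alpha)\,\Gamma(\frac d2+1-\alpha)}{d(d-1)\,\pi^{d+3}} .
\]
\end{theorem}

Thus the small-scale spectrum of one field is isotropic, and it depends on the realization only through the number $\eps_t$.

\begin{remark}\label{rem:variance}
The factor $\eps_t$ in~\eqref{eq:exact} cannot be replaced by its mean. Its variance is bounded below by a positive constant independent of $\kappa$.
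\end{remark}

\begin{remark}\label{rem:rough}
If $F$ is only in $L^2$, as in~\cite{Row25}, then~\eqref{eq:exact} still holds at each fixed time, in $L^1(\Omega)$. For such $F$ and either model, \eqref{eq:annuli} holds in expectation for $N\ge N_0(F)$ in the inertial range. Both remarks are proved in Section~\ref{ss:deductions}.
\end{remark}

\subsection{Notation and general results}

We write $e_k(x)=e^{2\pi ik\cdot x}$, $f=\sum_k\hat f(k)e_k$ and $\delta_hf=f(\cdot+h)-f$. The norm of $L^q(\T^d)$ is $\|\cdot\|_q$, and $|h|$ is the distance from $h\in\T^d$ to the origin. Unless we say otherwise, constants $C,c>0$ depend only on $d$ and $(w_j)$. They never depend on $\kappa$. We write $\asymp$ for a two-sided bound with such constants.

The eddy turnover rate at wavenumber $N$, without and with diffusion, is
\[
\Lambda(N):=\sum_jw_j^2\min(|j|,N)^2,\qquad\Lambda_\kappa(N):=\Lambda(N)+\kappa N^2 .
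\]
The function $\Lambda$ is nondecreasing and $\Lambda(N)/N^2$ is nonincreasing. We measure the energy of $f$ at scale $1/N$ by
\[
\cS_N(f):=\sum_k\min(|k|/N,1)^2|\hat f(k)|^2 .
\]

\begin{assumption}\label{asmp}
We have $0<\sum_jw_j^2<\infty$, and there are $\beta\in(0,1)$ and $C_0\ge2$ such that
\begin{align}
C_0^{-1}\lambda^{\beta}\le\Lambda(\lambda N)/\Lambda(N)&\le C_0\lambda^{2-\beta}&&\text{for all }\lambda,N\ge1,\label{eq:scaling}\\
\sum_{|j|\le N}w_j^2|j|^2|\Pi_{j^\perp}v|^2&\ge C_0^{-1}\Lambda(N)&&\text{for all }N\ge C_0,\ |v|=1.\label{eq:nondeg}
\end{align}
\end{assumption}

The first condition asks for a regularity strictly between $0$ and $1$. The second excludes a single shear, and is a variant of the nondegeneracy condition in~\cite[Assumption 1.15]{Row25}. Nothing is assumed about the number of active modes. For example, one may take $w_j^2=|j|^{-2\alpha}$ when $j$ lies on one of the first two axes and $|j|$ is a power of $2$, and $w_j=0$ otherwise.

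\begin{theorem}[Pathwise spectrum for general noise]\label{thm:general}
Under Assumption~\ref{asmp} there are $C,\gamma>0$ with the following property. For every nonzero $F\in C^2(\T^d)$ of zero mean and every $\kappa\in(0,1]$ there is a random variable $Z\ge1$, with $\E Z^p\le C_{p,F}$ for all $p$, such that almost surely, for all $t,t'\in[0,1]$ and all $N\ge Z$,
\begin{gather}
Z^{-1}\le\eps_t\le Z,\qquad|\eps_t-\eps_{t'}|\le Z|t-t'|^\gamma,\label{eq:epsbounds}\\
C^{-1}\eps_t\le\Lambda_\kappa(N)\,\cS_N(\theta_t)\le C\eps_t .\label{eq:SNbounds}
\end{gather}
\end{theorem}

The bound~\eqref{eq:SNbounds} extends through the dissipation range. In the inertial range it implies~\eqref{eq:annuli} with $\Lambda(N)$ in place of $\lambda_N$; see Section~\ref{ss:deductions}. The corresponding statement in the mean is much easier, and comes out of the first step of the proof.

\begin{proposition}[Mean spectrum]\label{prop:mean}
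Under Assumption~\ref{asmp}, for every zero-mean $F\in L^2$ we have $\Lambda_\kappa(N)\,\E\cS_N(\theta_t)\le C\|F\|_2^2$ for all $N\ge1$, and $\Lambda_\kappa(N)\,\E\cS_N(\theta_t)\ge c\|F\|_2^2$ for all $N\ge N_0(F)$.
\end{proposition}

\section{Discussion and previous results}

\subsection{Anomalous regularization and the mean spectrum}

The solution theory for rough transport noise is due to Le Jan and Raimond~\cite{LJR02}. Anomalous dissipation on the torus was proved in~\cite{Row24}. On $\R^d$, anomalous regularization was proved by Galeati, Grotto and Maurelli~\cite{GGM26}. Drivas, Galeati and Pappalettera~\cite{DGP25} reached the Besov endpoint for isotropic noise, and proved a Yaglom law that identifies the expected dissipation with a limit of expected structure functions.

On the torus, \cite{Row25} combines the Fourier-space formulation of Luo, Tang and Zhao~\cite{LTZ24} with a weighted lattice Poincar\'e inequality. Luo and Tang~\cite{LT26} refined that inequality and applied it to active scalars; see also~\cite{GLP26}. The regularity and spectral estimates for the Kraichnan scalar in these works are bounds on expectations. Obukhov--Corrsin--Yaglom laws have also been obtained for a different, time-correlated velocity model~\cite{DL26,FM26}.

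\subsection{Realizations and the dissipation rate}

Landau objected to Kolmogorov's theory that the dissipation rate fluctuates with the large scales, so that small-scale laws should be normalized by the actual rate~\cite[Chapter 6]{Fri95}. Theorem~\ref{thm:exact} and Remark~\ref{rem:variance} confirm this for the spatially averaged spectrum of the Kraichnan scalar.

In the inviscid limit the dissipation is constructed in~\cite{DGP25} as a random measure in space and time. The estimate~\eqref{eq:epsbounds} shows that its viscous approximations, integrated in space, are uniformly H\"older continuous and uniformly positive functions of time. We know of no earlier result of this kind for the Kraichnan model, nor of an almost sure two-sided bound on its spectrum. Our results do not exclude spatial intermittency, for which see~\cite{GK95,BP26}. The only information on higher spatial moments that we use comes from the maximum principle.

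\subsection{What is not proved here}

For anisotropic noise we obtain two-sided bounds but no exact profile. The statements that are uniform in time, and the negative moments of $\eps_t$, use $F\in C^2$. We do not determine the law of a single Fourier coefficient. Finally, we do not address the conditional results of~\cite{Row25} for time-correlated flows.

\section{Overview of the argument}

From now on Assumption~\ref{asmp} is in force, and $\eps_t=2\kappa\|\nabla\theta_t\|_2^2$ refers to whichever solution is under discussion.

\subsection{The two-point formalism}\label{ss:formalism}

We first recall facts that are standard for $\kappa>0$; see~\cite{LJR02}, \cite[Section 2.2]{Row24} and~\cite[Propositions 1.10, 4.1 and 5.4]{Row25}.

Let $\sol_{s,t}$ be the solution operator of~\eqref{eq:forced} with $F=0$, and let $\sol_t=\sol_{0,t}$. It depends only on the increments of $u$ over $[s,t]$. It preserves positivity, constants and integrals, so it contracts every $L^q$. Solutions are continuous in $L^2$ and satisfy
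\begin{equation}\label{eq:energy}
d\|\theta_t\|_2^2=(\|F\|_2^2-\eps_t)\,dt+2\langle\theta_t,F\rangle\,dW_t .
\end{equation}
The stationary solution is $\theta_t=\int_{-\infty}^t\sol_{s,t}F\,dW_s$, which is Gaussian given $u$. The operator $\E\sol_t$ is convolution with a centred Gaussian of variance at most $Ct$. Applying Jensen's inequality to $\sol_t$ therefore gives
\begin{equation}\label{eq:displacement}
\|\sol_tF-F\|_{L^q(\Omega\times\T^d)}\le C_q\sqrt t\,\|\nabla F\|_\infty .
\end{equation}

Define
\begin{gather*}
a_j(h)=w_j^2(1-\cos2\pi j\cdot h)\Pi_{j^\perp},\qquad a=\sum_ja_j,\qquad A=2\kappa I+a,\\
\cL=\nabla\cdot A\nabla=A:\nabla^2 .
\end{gather*}
Let $P_t=e^{t\cL}$, and let $\hk_t$ be its heat kernel with pole at the origin, an even probability density. On Fourier coefficients $\cL$ acts as
\[
Lf(k)=4\pi^2\sum_jw_j^2|\Pi_{j^\perp}k|^2\big(f(k+j)-f(k)\big)-8\pi^2\kappa|k|^2f(k).
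\]
In particular $\int\nabla g\cdot a\nabla\bar g=2\pi^2\cE(\hat g)$, where
\[
\cE(f):=\sum_jw_j^2\cE_j(f),\qquad\cE_j(f):=\sum_k|\Pi_{j^\perp}k|^2|f(k+j)-f(k)|^2 .
\]
The matrix $\mathsf P_t(j,k):=\hat{P_te_j}(k)$ is symmetric and nonnegative, and its row sums are $\hat\hk_t(j)$. For every deterministic, possibly complex, $f\in L^2$,
\begin{equation}\label{eq:twopoint}
\E|\hat{\sol_tf}(k)|^2=\sum_j\mathsf P_t(j,k)|\hat f(j)|^2 .
\end{equation}
Hence $\hat\hk_t(k)=\E\|\sol_te_k\|_2^2$ and $\rt_t(k):=-\partial_t\hat\hk_t(k)\ge0$. The energy that the unforced equation is expected to dissipate from $f$ within time $t$, and the expected rate at time $t$, are
\[
\cD_t(f):=\sum_k(1-\hat\hk_t(k))|\hat f(k)|^2,\qquad\cR_t(f):=\sum_k\rt_t(k)|\hat f(k)|^2 .
\]

For a real even function $\psi$ let $\Q_\psi(f)=\sum_k\hat\psi(k)|\hat f(k)|^2$. Quadratic forms with two arguments denote polarizations. If $\int\psi=0$, then $\Q_\psi(f)=-\frac12\int\psi(h)\|\delta_hf\|_2^2\,dh$. For $\psi$ in the domain of $\cL$, It\^o's formula gives
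\begin{equation}\label{eq:ito}
d\Q_\psi(\theta_t)=\big(\Q_{\cL\psi}(\theta_t)+\Q_\psi(F)\big)dt+2\Q_\psi(\theta_t,F)\,dW_t+d\cM_t[\psi].
\end{equation}

We need the structure of the martingale $\cM$. Write $u=\sum_mV_mB^m$ with real divergence-free fields $V_m$ and independent Brownian motions $B^m$. The coefficient of $dB^m$ in $d\cM$ is
\[
\iint\nabla\psi(y-x)\cdot(V_m(y)-V_m(x))\,\theta(x)\theta(y)\,dx\,dy .
\]
The kernel has zero integral in each variable, so $\theta(x)\theta(y)$ may be replaced by $-\frac12|\theta(y)-\theta(x)|^2$. This is the usual symmetrization in Duchon--Robert formulas; compare~\cite{DGP25}. By~\eqref{eq:noise}, for $\xi\in\R^d$ and real $f$,
\[
\sum_m\Big(\xi\cdot\int f\,\delta_hV_m\Big)^2=2\sum_j\xi\cdot a_j(h)\xi\,|\hat f(j)|^2 .
\]
Set $f_{h,s}:=|\delta_h\theta_s|^2$, and allow $\psi$ to depend on time. By Minkowski's inequality, the quadratic variation over a time interval $I$ satisfies
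\begin{equation}\label{eq:bracket}
[\cM]_I^{1/2}\le\int_{\T^d}\Big(\int_I\sum_j(\nabla\psi_s\cdot a_j\nabla\psi_s)(h)\,|\hat f_{h,s}(j)|^2\,ds\Big)^{1/2}dh .
\end{equation}

\subsection{Overview of the proof}

Let $T=1/\Lambda_\kappa(N)$ be the turnover time at wavenumber $N$. Section~\ref{s:mean} shows that $\cS_N\asymp\cD_T$. So~\eqref{eq:SNbounds} follows if $\cD_T(\theta_t)/T$ converges to $\eps_t$ at a rate independent of $\kappa$, and if $\eps_t$ stays away from zero.

The main difficulty is the martingale in~\eqref{eq:ito}. The trivial bound $|\hat f_{h,s}(j)|\le\|\delta_h\theta_s\|_2^2$ allows the spectrum to fluctuate by a constant factor in each turnover time. In Section~\ref{s:concentration} we gain a power of $N$ over this bound. Over times slightly shorter than $T$, the density $f_{h,s}$ is almost a passive scalar itself. The flow then averages its coefficient at $j$ over about $N^2$ modes. By the maximum principle and Parseval's identity, only about $1/T\ll N^2$ of these modes can be large. This works however sparse the noise is.

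Section~\ref{s:iteration} iterates this estimate across scales and proves that $\eps_t$ is positive. Section~\ref{s:exact} proves Theorem~\ref{thm:exact}. The geometry of the noise enters through the following inequalities, which are proved in Section~\ref{s:lattice}.

\begin{proposition}\label{prop:lattice}
Let $f:\Z^d\to\mathbb C$ satisfy $\sum_k|k|^2|f(k)|^2<\infty$.
\begin{enumerate}[\rm(a)]
\item For $N\ge1$, $\sum_{|k|\ge N}|f(k)|^2\le C\cE(f)/\Lambda(N)$.
\item For each $\varsigma\in(0,1)$ there are $\gamma_\varsigma,C_\varsigma>0$ such that, if $J\ge1$ and $\mathcal A\subset\{J/2\le|k|\le2J\}$ has at most $J^{2-\varsigma}$ points, then
\[
\sum_{k\in\mathcal A}|f(k)|^2\le C_\varsigma J^{-\gamma_\varsigma}\big(\|f\|_{\ell^2}^2+\cE(f)/\Lambda(J)\big).
\]
\item For $M\ge C_0$ and $\eta\in(0,1)$, we have $a(h)\ge c\eta^2M^{-2}\Lambda(M)I$ for all $|h|\le1/(2M)$ outside a set of measure $C\eta M^{-d}$.
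\end{enumerate}
\end{proposition}

\subsection{Proofs of Theorem~\ref{thm:special} and of the remarks}\label{ss:deductions}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
By the Karamata and Potter theorems~\cite{BGT87}, both models have
\[\Lambda(N)\asymp\sum_{|j|\le N}w_j^2|j|^2\asymp\lambda_N\]
and satisfy~\eqref{eq:scaling}. By symmetry the two largest eigenvalues of $\sum_{|j|\le N}w_j^2\,j\otimes j$ are equal, which gives~\eqref{eq:nondeg}. So Theorem~\ref{thm:general} applies.

Suppose $\kappa N^2\le C\Lambda(N)$ and $N\ge KZ$, and let $\Sigma$ be the sum in~\eqref{eq:annuli}. Then
\[
\cS_N(\theta_t)-K^{-2}\cS_{N/K}(\theta_t)-\cS_{KN}(\theta_t)\le\Sigma\le\cS_{N/K}(\theta_t).
\]
By~\eqref{eq:SNbounds} and~\eqref{eq:scaling}, the first term on the left is at least $c\eps_t/\Lambda(N)$. The two subtracted terms are at most $CK^{-\beta}\eps_t/\Lambda(N)$, and the right side is at most $CK^2\eps_t/\Lambda(N)$. Fix $K$ large and replace $Z$ by $KZ$.
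\end{proof}

\begin{proof}[Proof of Remarks~\ref{rem:variance} and~\ref{rem:rough}]
By~\eqref{eq:displacement} and $\E\langle\theta_0,F\rangle^2=\int_0^\infty\E\langle\sol_sF,F\rangle^2ds$, we have $\E\langle\theta_0,F\rangle^2\ge c_F$. Integrate~\eqref{eq:energy} over $[0,t]$ and use the moment bound~\eqref{eq:Lq} below. This gives $t\operatorname{Var}(\eps_0)^{1/2}\ge2(c_Ft)^{1/2}-C_F$. Taking $t$ large proves Remark~\ref{rem:variance}.

Let $X(F)$ be the expression inside the absolute value in~\eqref{eq:exact} at a fixed time. It is quadratic in $F$. Proposition~\ref{prop:mean}, the identity $\E\eps_t=\|F\|_2^2$ and the Cauchy--Schwarz inequality give
\[\E|X(F)-X(F')|\le C_\chi\|F-F'\|_2\|F+F'\|_2 .\]
So the convergence extends to $F\in L^2$ by density. The last claim of Remark~\ref{rem:rough} follows from Proposition~\ref{prop:mean} by the argument for Theorem~\ref{thm:special}.
\end{proof}

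\section{Estimates in the mean}\label{s:mean}

Let $\tau(N)=1/\Lambda_\kappa(N)$, and let $N(T)$ be the inverse function. By~\eqref{eq:scaling}, for $r\le T\le\tau(1)$,
\begin{equation}\label{eq:NT}
(T/r)^{1/2}\le N(r)/N(T)\le C(T/r)^{1/\beta},\qquad cT^{-1/2}\le N(T)\le CT^{-1/\beta}.
\end{equation}
From here on $T\le T_0$ and $N=N(T)$, where $T_0$ is a small constant depending only on the noise. By~\eqref{eq:NT}, a gain of a power of $N$ is the same as a gain of a power of $T$.

Put $\jh=(1+N^2\sum_i\sin^2\pi h_i)^{1/2}\asymp1+N|h|$. Since $\min(|k||h|,1)\le C\jh\min(|k|/N,1)$,
\begin{equation}\label{eq:basic}
|a(h)|\le C\frac{\Lambda(N)}{N^2}\jh^2,\qquad|A(h)|\le\frac{C\jh^2}{TN^2},\qquad\|\delta_hf\|_2^2\le C\jh^2\cS_N(f).
\end{equation}
Test functions are measured in the norms
\[
\|\psi\|_{(N)}^2=N^{-d}\int|\psi|^2\jh^{2d+6}\,dh,\qquad[\psi]_N=\|\psi\|_{(N)}+T\|\cL\psi\|_{(N)} .
\]
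By Cauchy--Schwarz, $\int|\psi|\jh^2\le C\|\psi\|_{(N)}$. So for even $\psi$ of zero mean,
\begin{equation}\label{eq:multiplier}
|\hat\psi(k)|\le C\|\psi\|_{(N)}\min(|k|/N,1)^2,\qquad|\Q_\psi(f)|\le C\|\psi\|_{(N)}\cS_N(f).
\end{equation}
The next lemma uses Nash's argument~\cite{Nas58} and Davies's weighted energy method~\cite{Dav89}.

\begin{lemma}\label{lem:heat}
The following estimates hold.
\begin{enumerate}[\rm(i)]
\item For $t\in[T/8,4T]$ we have $\hk_t\le CN^d$. For $t\le4T$ we have $P_t\langle\cdot\rangle^n\le C_n\langle\cdot\rangle^n$. For all $t>0$ and $k\ne0$ we have $\hat\hk_t(k)\le Ce^{-ct}$.
\item $1-\hat\hk_T(k)\asymp\min(|k|/N,1)^2$. Hence $\cD_T\asymp\cS_N$.
\item For $s\le4T$ and $n\ge0$, $\|\cL^nP_s\psi\|_{(N)}\le C_ns^{-n}\|\psi\|_{(N)}$. With $I(\psi)=N^{-d}\int\nabla\psi\cdot A\nabla\psi\,\jh^{2d+6}$,
\[
I(\psi)\le CT^{-1}[\psi]_N^2,\qquad\int_0^TI(P_s\psi)\,ds\le C\|\psi\|_{(N)}^2 .
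\]
\item For $t\in[T/4,4T]$ we have $\|\cL^n\hk_t\|_{(N)}\le C_nT^{-n}$ and
\[\rt_t(k)+T|\partial_t\rt_t(k)|\le CT^{-1}\min(|k|/N,1)^2 .\]
Moreover $\rt_T(k)\ge cT^{-1}N^{-2}|k|^2$ for $|k|\le cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g$ be a smooth probability density and $y(t)=\|P_tg-1\|_2^2$. The Fourier coefficients of $P_tg$ are bounded by $1$. Proposition~\ref{prop:lattice}(a) therefore gives, for $M\ge1$,
\[
y\le\#\{0<|k|<M\}-C\tau(M)\,y'.
\]
It follows that $y$ passes from $2(6M)^d$ to $2(3M)^d$ in time at most $C\tau(M)$. Summing over dyadic multiples of $M$ and using~\eqref{eq:scaling}, we get $y(C\tau(M))\le CM^d$. Taking $M$ to be a large multiple of $N$ gives $y(T/16)\le CN^d$. The bound on $\hk_t$ follows by symmetry and the semigroup property. The case $M=1$ also gives $y'\le-cy$, and hence the exponential decay.

For $\omega=\jh^n$, \eqref{eq:basic} yields
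\begin{equation}\label{eq:weight}
|\cL\omega|\le C_nT^{-1}\omega,\qquad\nabla\omega\cdot A\nabla\omega\le C_nT^{-1}\omega^2 .
\end{equation}
The first of these inequalities gives the bound on $P_t\omega$.

(ii) We have $1-\hat\hk_T(k)=\int(1-\cos2\pi k\cdot h)\hk_T$, so the upper bound follows from (i). By (i) there is a constant $K$ such that the ball $\{|h|\le K/N\}$ has $\hk_T$-mass at least $1/2$. The part of this ball where $1-\cos2\pi k\cdot h\le\eta^2\min(|k|/N,1)^2$ is a union of slabs of total measure at most $C\eta N^{-d}$. Its $\hk_T$-mass is at most $C\eta$. Taking $\eta$ small proves the lower bound.

(iii) Let $\omega=\jh^{2d+6}$. On $L^2(\omega\,dh)$ the operator $-\cL$ is associated with the form
\[
\int\omega\,A\nabla\psi\cdot\nabla\bar\varphi+\int\bar\varphi\,A\nabla\psi\cdot\nabla\omega .
\]
By~\eqref{eq:weight}, the second term is at most $CT^{-1/2}\|A^{1/2}\nabla\psi\|_{L^2(\omega)}\|\varphi\|_{L^2(\omega)}$. After adding $C/T$, the form is therefore sectorial with a uniform angle. The first claim is the standard bound for the analytic semigroup of such a form~\cite[Chapter 1]{Ouh05}. The bounds on $I$ are the elliptic and parabolic energy inequalities for this form.

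(iv) By (i), $\|\hk_{T/8}\|_{(N)}\le C$. The upper bounds now follow from (iii) and~\eqref{eq:multiplier}. For the lower bound, symmetry of $\cL$ gives
\[
\rt_T(k)=4\pi^2\int k\cdot Ak\,\cos(2\pi k\cdot h)\,\hk_T\ge4\pi^2\int k\cdot Ak\,\hk_T-CT^{-1}N^{-4}|k|^4 .
\]
Apply Proposition~\ref{prop:lattice}(c) with $M=N/(2K)$ and a small constant $\eta$. It shows that $A\ge cT^{-1}N^{-2}I$ on a set of $\hk_T$-mass at least $1/4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $y(s)=\E\|\sol_sF\|_2^2$. By It\^o's isometry,
\[
\E\cD_T(\theta_0)=\int_0^\infty\big(y(s)-y(s+T)\big)\,ds=\int_0^Ty(s)\,ds .
\]
This lies between $T(\|F\|_2^2-\cD_T(F))$ and $T\|F\|_2^2$. Now use Lemma~\ref{lem:heat}(ii) and the fact that $\cS_N(F)\to0$ as $N\to\infty$. Bounded values of $N$ are covered by $\cS_N\le(N'/N)^2\cS_{N'}$ for $N\le N'$.
\end{proof}

For $F\in L^\infty$ and $q\ge2$ we have $\E\|\sol_sF\|_q^q\le\|F\|_\infty^{q-2}y(s)\le C\|F\|_\infty^qe^{-cs}$. Conditional Gaussianity and Minkowski's inequality then show that the stationary solution satisfies
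\begin{equation}\label{eq:Lq}
\|\theta_t\|_{L^q(\Omega\times\T^d)}\le C_q\|F\|_\infty .
\end{equation}
The next lemma expresses the averaging of a Fourier coefficient over about $J^2$ modes.

\begin{lemma}\label{lem:spread}
There is $\gamma_0>0$ such that for $j\ne0$, $J=|j|$, $t>0$ and deterministic $f\in L^2$,
\[
\fint_0^t\E|\hat{\sol_sf}(j)|^2ds\le C\Big(t\Lambda(J)+J^{-\gamma_0}+\frac{J^{-\gamma_0}}{t\Lambda(J)}\Big)\|f\|_1^2+CJ^{-2+\beta/4}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $g(k)=t^{-1}\int_0^\infty e^{-s/t}\mathsf P_s(j,k)\,ds$. Then $g\ge0$ and $g-tLg=\mathbf 1_{\{j\}}$. By~\eqref{eq:energy} we also have $\sum g+8\pi^2\kappa t\sum|k|^2g=1$. By~\eqref{eq:twopoint}, the left side of the lemma is at most $e\sum_kg(k)|\hat f(k)|^2$. Since $|\hat f|\le\|f\|_1$, it suffices to bound the mass of $g$ outside $B=\{|k-j|<J/2\}$ and the mass of $(g-J^{-2+\beta/4})_+$ inside $B$.

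Let $\varphi(k)=\min(|k-j|^2/J^2,1/4)$. Outside $B$ we have $L\varphi\le0$. Inside $B$, the inequality
\[\varphi(k+i)+\varphi(k-i)-2\varphi(k)\le2\min(|i|/J,1)^2\]
gives $L\varphi\le C\Lambda(J)$. We may test the equation for $g$ with $\varphi$, which is constant outside a finite set. This gives $\sum g\varphi=t\sum gL\varphi\le Ct\Lambda(J)$, which bounds the mass outside $B$.

Testing instead with $g_\lambda=\min(g,\lambda)$ gives $\|g_\lambda\|_{\ell^2}^2+t\cE(g_\lambda)\le\lambda$. The set $\mathcal A_\lambda=B\cap\{g>\lambda\}$ has at most $1/\lambda$ points. For $\lambda\ge J^{-2+\beta/4}$, Proposition~\ref{prop:lattice}(b) with $\varsigma=\beta/4$ yields
\[
\lambda^2\,\#\mathcal A_\lambda\le CJ^{-\gamma_\varsigma}\lambda\Big(1+\frac1{t\Lambda(J)}\Big).
\]
Integrating $\#\mathcal A_\lambda$ over $\lambda\in[J^{-2+\beta/4},1]$ proves the lemma with $\gamma_0=\gamma_\varsigma/2$.
\end{proof}

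\section{Concentration at one scale}\label{s:concentration}

For a random variable $X$ and a number $Y>0$, we write $X=O_*(Y)$ if $\|X\|_{L^p(\Omega)}\le C_pY$ for every $p<\infty$. The constants in a conclusion may depend on those in the hypotheses, but exponents depend only on the noise. The maximum of $n$ variables that are uniformly $O_*(Y)$ is $O_*(n^\eta Y)$ for every $\eta>0$.

In this section $\theta$ solves~\eqref{eq:forced} for $t\ge0$, with $\theta_0$ independent of the future noise. The case $F=0$ is allowed. The filtration is $(\cF_t)$.

\begin{lemma}\label{lem:apriori}
If $\cS_N(\theta_0)+T\cS_N(F)=O_*(Y)$, then
\[\sup_{t\le2T}\cS_N(\theta_t)+\int_0^{2T}\eps_t\,dt=O_*(Y).\]
\end{lemma}

\begin{proof}
Let $X_t=\cD_T(\theta_t)=\|\theta_t\|_2^2-\Q_{\hk_T}(\theta_t)\asymp\cS_N(\theta_t)$. By~\eqref{eq:energy} and~\eqref{eq:ito},
\[
dX_t+\eps_t\,dt=\big(\cR_T(\theta_t)+\cD_T(F)\big)dt+2\cD_T(\theta_t,F)\,dW_t-d\cM_t[\hk_T].
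\]
By Lemma~\ref{lem:heat}(iv), the drift is at most $CX_t/T+\cD_T(F)$. By~\eqref{eq:bracket}, \eqref{eq:basic} and Cauchy--Schwarz in $h$,
\[d[\cM]_t\le CI(\hk_T)X_t^2\,dt\le CT^{-1}X_t^2\,dt .\]
Also $\cD_T(\theta_t,F)^2\le X_t\cD_T(F)$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities finish the proof.
\end{proof}

\begin{definition}\label{def:controlled}
Let $B_N^2=N^{2-\beta}/\Lambda(N)$. We say that $\theta$ is \emph{controlled at scale $T$} if $\cS_N(\theta_0)=O_*(T)$, $\|F\|_{C^1}\le CB_N$, and
\[
\|\delta_h\theta_t\|_{L^q(\Omega\times\T^d)}\le C_qB_N\qquad\text{for all }q<\infty,\ t\le T,\ |h|\le N^{-1/2}.
\]
\end{definition}

By~\eqref{eq:scaling}, $B_{N'}\ge cB_N$ for $N'\ge N\ge1$. Thus the last two conditions pass to smaller scales. They hold at every scale for the stationary solution, by~\eqref{eq:Lq}. The following estimate is the core of the paper.

\begin{proposition}\label{prop:onestep}
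There is $\gamma_1\in(0,1)$ such that, if $\theta$ is controlled at scale $T$ and $\psi$ is even with zero mean, then
\[
\sup_{t\le T}\big|\Q_\psi(\theta_t)-\Q_{P_t\psi}(\theta_0)\big|=O_*\big(T^{1+\gamma_1}[\psi]_N\big).
\]
\end{proposition}

We first improve the trivial bound on the Fourier coefficients of $f_{h,s}=|\delta_h\theta_s|^2$. Fix
\[\mu=\min(\gamma_0/5,\beta/8),\qquad\delta'=\mu/8 .\]
Then let $\delta>0$ be sufficiently small in terms of $\mu$, $\beta$ and $d$. In particular, we require $2\delta'+3\delta\le\mu/2$ and $(2d+5)\delta\le\beta\delta'$.

\begin{lemma}\label{lem:decorrelation}
Suppose that $F=0$, that $\theta$ is controlled at scale $T$, and that $T\Lambda(N)\ge\frac12N^{-3\delta}$. If $|h|\le N^{-1+\delta}$ and $N^{1-\delta'}\le|j|\le N^{1+\delta'}$, then
\[
\fint_0^T|\hat f_{h,s}(j)|\,ds=O_*(TN^{-4\delta}).
\]
\end{lemma}

\begin{proof}
Split $[0,T]$ into $n=\lceil N^\mu\rceil$ intervals of length $T_1=T/n$, with left endpoints $s_i$. Let $X_i$ be the average of $|\hat f_{h,s}(j)|$ over the $i$th interval. By~\eqref{eq:basic} and Lemma~\ref{lem:apriori},
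\begin{equation}\label{eq:trivial}
\sup_{s\le T}\|\delta_h\theta_s\|_2^2=O_*(TN^{2\delta}).
\end{equation}
Burkholder's inequality for martingale differences therefore gives
\begin{equation}\label{eq:term1}
\frac1n\sum_i\big(X_i-\E[X_i\mid\cF_{s_i}]\big)=O_*(TN^{2\delta-\mu/2}).
\end{equation}
It remains to estimate the conditional means. Condition on $\cF_{s_i}$, shift time by $s_i$, and write $g=\theta_{s_i}$ and $v=\delta_hg$. Let $s\le T_1$ and $M=N^{1+\mu/2-\delta}$.

\emph{Step 1: the density is almost transported.} Let $\rho=\delta_h\sol_sg-\sol_sv$. Then $\hat\rho(k')$ is the coefficient at $k'$ of $\sol_s$ applied to the function with coefficients $(e_{k'}(h)-e_k(h))\hat g(k)$. By~\eqref{eq:twopoint},
\[
\E\|\rho\|_2^2=\sum_k|\hat g(k)|^2\sum_{k'}\mathsf P_s(k,k')|e_{k'}(h)-e_k(h)|^2\le2\sum_k|\hat g(k)|^2\,P_s\chi_k(h),
\]
where $\chi_k=1-\cos2\pi k\cdot(\,\cdot-h)$. We have $\chi_k(h)=0$ and $|\cL\chi_k|\le C|k|^2|A|$. Hence~\eqref{eq:basic} and Lemma~\ref{lem:heat}(i) give
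\[
P_s\chi_k(h)\le C|k|^2\frac{s\jh^2}{TN^2}\le C\frac{|k|^2}{M^2}.
\]
Also $P_s\chi_k\le2$, so $\E\|\rho\|_2^2\le C\cS_M(g)$.

By positivity, $\sol_s(v^2)\ge(\sol_sv)^2$. Since $N(T_1)\ge M$, it follows that
\[
\E\|\sol_s(v^2)-(\sol_sv)^2\|_1=\cD_s(v)\le4\cD_{T_1}(g)\le C\cS_M(g).
\]
Using $\|v\|_2^2\le CN^{2\delta}\cS_N(g)$ and $\cS_M\le\cS_N$, we conclude that
\begin{equation}\label{eq:transported}
\E\big\||\delta_h\sol_sg|^2-\sol_s(v^2)\big\|_1\le CN^\delta\big(\cS_N(g)\cS_M(g)\big)^{1/2}.
\end{equation}

\emph{Step 2: these errors are small on average.} By Lemma~\ref{lem:heat}(ii),
\[
\cS_M(\theta_{s_i})\le C\,\E\Big[\int_{s_i}^{s_i+\tau(M)}\eps_s\,ds\,\Big|\,\cF_{s_i}\Big].
\]
As $T_1\le\tau(M)\le T$, each time lies in at most $2\tau(M)/T_1$ of these windows. We use the dual Doob inequality~\cite{BDG72}: for $\xi_i\ge0$ and $p\ge1$,
\[\Big\|\sum_i\E[\xi_i\mid\cF_{s_i}]\Big\|_{L^p}\le p\Big\|\sum_i\xi_i\Big\|_{L^p}.\]
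Together with Lemma~\ref{lem:apriori}, it gives
\[\frac1n\sum_i\cS_M(\theta_{s_i})=O_*(\tau(M))=O_*(TN^{-\beta(\mu/2-\delta)}).\]
By Cauchy--Schwarz, the average over $i$ of the right side of~\eqref{eq:transported} is
\begin{equation}\label{eq:term2}
O_*(TN^{\delta-\beta(\mu/2-\delta)/2}).
\end{equation}

\emph{Step 3: the transported density has a small coefficient.} With $J=|j|$, the hypotheses give $cN^{-2\mu}\le T_1\Lambda(J)\le N^{-\mu/2}$ and $J\ge N^{1/2}$. Lemma~\ref{lem:spread} applied to $v^2$ yields
\[
\fint_0^{T_1}\E|\hat{\sol_s(v^2)}(j)|\,ds\le CN^{-\mu/4}\|v\|_2^2+CN^{-1+\beta/8+\delta'}\|v\|_4^2 .
\]
We now remove the conditioning. For $\vartheta=\beta/8$ and $q=2(1+\vartheta)/\vartheta$ we have $\|v\|_4^2\le\|v\|_2^{1-\vartheta}\|v\|_q^{1+\vartheta}$. Moreover $\|v\|_q=O_*(B_N)$ and $B_N^2\le2TN^{2-\beta+3\delta}$. With~\eqref{eq:trivial}, this gives $\|v\|_4^2=O_*(TN^{1-3\beta/8+4\delta})$. So the right side of the last display is
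\begin{equation}\label{eq:term3}
O_*\big(TN^{2\delta-\mu/4}+TN^{-\beta/4+\delta'+4\delta}\big).
\end{equation}
For $\delta$ small, each of~\eqref{eq:term1}, \eqref{eq:term2} and~\eqref{eq:term3} is $O_*(TN^{-4\delta})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
Normalize $[\psi]_N=1$.

\emph{Step 1: removing the forcing.} Write $\theta_t=\sol_t\theta_0+\Theta_t$. We have $\cS_N(F)\le CN^{-2}B_N^2\le CN^{-\beta}$. Lemma~\ref{lem:apriori} gives
\[\sup_{t\le T}\cS_N(\Theta_t)=O_*(TN^{-\beta}),\qquad\sup_{t\le T}\cS_N(\sol_t\theta_0)=O_*(T).\]
By~\eqref{eq:multiplier}, dropping $\Theta$ changes $\Q_\psi(\theta_t)$ by $O_*(TN^{-\beta/2})$, uniformly in $t$. Conditional Gaussianity gives $\|\Theta_t\|_{L^q(\Omega\times\T^d)}\le C_q\|F\|_\infty$, so $\sol_t\theta_0$ is also controlled. We may therefore assume $F=0$.

\emph{Step 2: reduction to a bracket estimate.} The difference $X_t=\Q_\psi(\theta_t)-\Q_{P_t\psi}(\theta_0)$ is the value at time $t$ of the martingale with test function $\psi_s=P_{t-s}\psi$. Also
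\[
X_t-\cM_t[\psi]=\int_0^t\big(\Q_{\cL\psi}(\theta_s)-\Q_{P_s\cL\psi}(\theta_0)\big)ds
\]
has Lipschitz constant $O_*(1)$ on $[0,T]$. Suppose we show that
\begin{equation}\label{eq:goal}
[\cM]_{[0,T]}^{1/2}=O_*(TN^{-\delta/2})
\end{equation}
for every test function $\psi_s=P_{r(s)}\psi$ with deterministic $r(s)\in[0,T]$. Then $\sup_t|\cM_t[\psi]|$ and each fixed $X_t$ are $O_*(TN^{-\delta/2})$. Evaluating on a grid of about $N^{\delta/2}$ times gives $\sup_t|X_t|=O_*(TN^{-\delta/4})$, which proves the proposition.

To handle the time dependence of $\psi_s$, define the nonnegative matrix
\[
\Xi(h)=2\int_0^T\big((\nabla P_r\psi)^{\otimes2}+T^2(\nabla P_r\cL\psi)^{\otimes2}\big)(h)\,dr .
\]
The Sobolev inequality in the variable $r$ gives $\nabla\psi_s\cdot a_j\nabla\psi_s\le T^{-1}\tr(a_j\Xi)$. Lemma~\ref{lem:heat}(iii) gives $\int\tr(A\Xi)\jh^{2d+6}\le CN^d$. Let $m(h,j)^2=\fint_0^T|\hat f_{h,s}(j)|^2ds$. By~\eqref{eq:bracket}, for $p\ge2$,
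\[
\big\|[\cM]^{1/2}\big\|_{L^p}\le\int\tr\big(b(h)\Xi(h)\big)^{1/2}dh,\qquad b(h):=\sum_j\|m(h,j)\|_{L^p}^2\,a_j(h).
\]
By Lemma~\ref{lem:apriori} we have $m(h,j)=O_*(T\jh^2)$, so $b\le C_pT^2\jh^4A$ everywhere. We claim that there is a set $E$ with
\begin{equation}\label{eq:claim}
\int_E\jh^{-2d-2}\,dh\le CN^{-d-\delta},\qquad b\le C_pN^{-\delta}T^2\jh^4A\quad\text{outside }E .
\end{equation}
Given this, Cauchy--Schwarz in $h$ proves~\eqref{eq:goal}.

\emph{Step 3: proof of~\eqref{eq:claim}.} Put the region $|h|>N^{-1+\delta}$ in $E$. If $\Lambda(N)\le N^{-3\delta}\kappa N^2$, then~\eqref{eq:basic} gives $a\le CN^{-\delta}A$ outside this region, and we are done.

Otherwise $T\Lambda(N)\ge\frac12N^{-3\delta}$. Add to $E$ the exceptional set of Proposition~\ref{prop:lattice}(c) with $M=N^{1-\delta}/2$ and $\eta=N^{-(d+1)\delta}$. It has measure at most $CN^{-d-\delta}$. Outside $E$,
\[a(h)\ge cN^{-(2d+2)\delta}N^{-2}\Lambda(N)I .\]
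On the other hand, \eqref{eq:scaling} gives
\begin{align*}
\sum_{|j|<N^{1-\delta'}}|a_j(h)|+\sum_{|j|>N^{1+\delta'}}|a_j(h)|&\le C|h|^2\Lambda(N^{1-\delta'})+C\frac{\Lambda(N^{1+\delta'})}{N^{2+2\delta'}}\\
&\le CN^{2\delta-\beta\delta'}N^{-2}\Lambda(N).
\end{align*}
So these modes contribute at most $CN^{-\delta}a(h)$ to $a(h)$. For the remaining $j$, \eqref{eq:trivial} and Lemma~\ref{lem:decorrelation} give
\[
m(h,j)^2\le\sup_{s\le T}\|\delta_h\theta_s\|_2^2\fint_0^T|\hat f_{h,s}(j)|\,ds=O_*(T^2N^{-2\delta}).
\]
This proves~\eqref{eq:claim}.
\end{proof}

\section{The instantaneous dissipation rate}\label{s:iteration}

\subsection{Iteration across scales}

We call $r$ dyadic if $r=2^{-n}$ for an integer $n$. The proof of the next proposition is a Campanato-type iteration.

\begin{proposition}\label{prop:multiscale}
There is $\gamma>0$ such that, if $\theta$ is controlled at scale $T$, then there is $Z=O_*(1)$ with the following property. Almost surely, for all $t,t'\in[T/2,T]$ with $|t-t'|\le T^2$ and all dyadic $r\le T^2$,
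\[
|\eps_t-\cR_t(\theta_0)|\le ZT^\gamma,\qquad\Big|\eps_t-\frac{\cD_r(\theta_t)}r\Big|\le Zr^\gamma,\qquad|\eps_t-\eps_{t'}|\le Z|t-t'|^\gamma .
\]
\end{proposition}

\begin{proof}
For dyadic $r\le T$, set $\psi_r=(\hk_r-\hk_{2r})/r$ and
\[
Y_t^r=\Q_{\psi_r}(\theta_t)=\fint_r^{2r}\cR_s(\theta_t)\,ds .
\]
Then
\begin{equation}\label{eq:telescope}
\frac{\cD_r(\theta_t)}r=\sum_{n\ge1}2^{-n}Y_t^{2^{-n}r}.
\end{equation}
Let $C_1=1+d/(2\beta)$ and $\sigma=\gamma_1/(8C_1+8)$. We have $\|\cdot\|_{(N)}\le(N(r)/N)^{d/2}\|\cdot\|_{(N(r))}$. So Lemma~\ref{lem:heat}(iv) and~\eqref{eq:NT} give $[\psi_r]_N\le Cr^{-1}(T/r)^{C_1}$. Moreover $\Q_{P_t\psi_r}=\fint_r^{2r}\cR_{t+s}\,ds$. Proposition~\ref{prop:onestep} and the bound on $\partial_t\rt_t$ therefore yield
\begin{equation}\label{eq:firststep}
\sup_{T/4\le t\le T}|Y_t^r-\cR_t(\theta_0)|=O_*\big(T^{\gamma_1/2}+r/T\big)\qquad\text{for }T^{1+4\sigma}\le r\le T .
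\end{equation}
Let $r_0$ be the largest dyadic number not exceeding $T^{1+3\sigma}$. By~\eqref{eq:firststep}, $Y_t^r=O_*(1)$ for $r\ge r_0$ and $t\ge T/4$.

For $b\in[0,1]$ and $t_*\ge T/4$, consider the statement
\begin{equation}\label{eq:induction}
\cD_\rho(\theta_t)=O_*\big(\rho\,(T/\rho)^b\big)\qquad\text{uniformly for }\rho\le T,\ t\in[t_*,T].
\end{equation}
By Lemma~\ref{lem:apriori} it holds with $b=1$ and $t_*=T/4$.

Assume~\eqref{eq:induction}. Let $r\le r_0$ be dyadic, and put $\bar r=r^{1-\sigma}\le T^{1+\sigma}$. For $s\in[t_*,T-\bar r]$, the solution $(T/\bar r)^{-b/2}\theta_{s+\cdot}$ is controlled at scale $\bar r$. Apply~\eqref{eq:firststep} at this scale. For $r'\in\{r,r/2\}$ we get
\[
\sup_{s+\bar r/4\le t\le s+\bar r}|Y_t^{r'}-\cR_{t-s}(\theta_s)|=O_*\big((T/r)^br^\sigma\big).
\]
By Lemma~\ref{lem:heat}(iv), $\cR_{t-s}(\theta_s)$ changes by at most an amount of the same order when $t$ moves by $r$ within this interval. Now let $s$ run over a grid of mesh at most $\bar r/4$, which has $O(1/r)$ points. We obtain
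\begin{equation}\label{eq:campanato}
\sup|Y_t^r-Y_{t'}^{r'}|=O_*\big((T/r)^br^{\sigma/2}\big),
\end{equation}
where the supremum is over $t,t'\in[t_*+T^{1+\sigma},T]$ with $|t-t'|\le r$, and over $r'\in\{r,r/2\}$.

Summing~\eqref{eq:campanato} over scales gives $Y_t^r=O_*((T/r)^{b'})$, where $b'=\max(b-\sigma/4,0)<1$. By~\eqref{eq:telescope}, the statement~\eqref{eq:induction} then holds with $b'$ and $t_*+T^{1+\sigma}$; non-dyadic $\rho$ are covered by Lemma~\ref{lem:heat}(ii). After $\lceil4/\sigma\rceil$ rounds we reach $b=0$. As $T_0$ is small, \eqref{eq:campanato} then holds with $b=0$ for $t,t'\in[T/2,T]$.

Let $Z_0$ be the sum over dyadic $r\le r_0$ of $r^{-\sigma/4}$ times the left side of~\eqref{eq:campanato}. Then $Z_0=O_*(1)$. As $r\to0$, $Y_t^r$ converges uniformly to a limit $Y_t$, and
\[
|Y_t^r-Y_t|\le CZ_0r^{\sigma/4},\qquad|Y_t-Y_{t'}|\le CZ_0|t-t'|^{\sigma/4}\quad\text{for }|t-t'|\le T^2 .
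\]
With~\eqref{eq:telescope}, and~\eqref{eq:firststep} at $r=r_0$, this proves the three estimates with $Y_t$ in place of $\eps_t$.

Finally, $(1-\hat\hk_r(k))/r$ is at most $C|k|^2$, and it tends to $-\cL e_k(0)=8\pi^2\kappa|k|^2$ as $r\to0$. Fatou's lemma shows that $\theta_t\in H^1$ for every $t\in[T/2,T]$. Dominated convergence then gives $Y_t=\eps_t$.
\end{proof}

\subsection{Positivity}

In this subsection $\theta$ is stationary, $F\in C^2$ is nonzero, and constants may depend on $F$. Given $u$, the rate $\eps_0$ is a Gaussian quadratic form. We show that this form has many eigenvalues that are not too small.

\begin{lemma}\label{lem:smallball}
For every $n$ and $\varrho>0$, $\P(\eps_0\le\varrho)\le C_n\varrho^n$.
\end{lemma}

\begin{proof}
Fix $n$, and let constants depend on it. We may assume that $\varrho$ is small. In each of the two cases below, $T$ is bounded by a positive power of $\varrho$. We call an event \emph{likely} if its complement has probability at most $C_pT^p$ for every $p$. It suffices to prove the bound $C_n\varrho^{n/8}$, since $n$ is arbitrary. Fix $k_0$ with $\hat F(k_0)\ne0$.

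\emph{Case 1: $\kappa\le\Lambda(1)\varrho^{1/2}$.} Let $N=\varrho^{-1/4}$ and $T=\tau(N)$, so that $\kappa N^2\le\Lambda(N)$. Put $b(t)=t^{-1}N(t)^{-2}$ and $b=b(T)$. By Lemma~\ref{lem:heat}(iv), applied at $k_0$ for the lower bound, $\cR_t(F)\asymp b(t)$ for small $t$.

For $T\le t\le t'\le T_0$ we have $b(t)\asymp\Lambda(N(t))/N(t)^2$. So $b(t')\ge c(t'/t)^{\beta/2}b(t)$ by~\eqref{eq:scaling} and~\eqref{eq:NT}. We can therefore fix $K>2$ such that, whenever $t_i\in[K^iT,2K^iT]$ for $1\le i\le n$,
\begin{equation}\label{eq:increasing}
\cR_{t_{i+1}}(F)\ge2\cR_{t_i}(F),\qquad cb\le\cR_{t_i}(F)\le Cb .
\end{equation}
Let $\cK(t,t')=2\kappa\langle\nabla\sol_{-t,0}F,\nabla\sol_{-t',0}F\rangle$. We claim that for $i\le j$,
\begin{equation}\label{eq:gram}
\cK(t_i,t_j)=\cR_{t_i}(F)+O_*\big((T^\gamma+T^{1/2})b\big).
\end{equation}

To prove this, let $g=\sol_{-t_j,-t_i}F$. Consider the unforced solutions started at time $-t_i$ from $b^{-1/2}(F\pm g)$. By Lemma~\ref{lem:apriori}, $\cS_N(F\pm g)=O_*(N^{-2})=O_*(bT)$. By~\eqref{eq:displacement}, the increments of these solutions over $|h|\le N(t_i)^{-1/2}$ have $L^q(\Omega\times\T^d)$ norm at most
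\[C_qb^{-1/2}(N^{-1/2}+T^{1/2})\le C_qb^{-1/2}N^{-\beta/2}\le C_qB_N .\]
So both solutions are controlled at scale $t_i$. Proposition~\ref{prop:multiscale} and polarization give
\[\cK(t_i,t_j)=\cR_{t_i}(F,g)+O_*(T^\gamma b).\]
Since $\rt_{t_i}(k)\le Cb|k|^2$, we also have
\[|\cR_{t_i}(F,g-F)|\le Cb\|F\|_{H^2}\|g-F\|_2=O_*(bT^{1/2}).\]
This proves~\eqref{eq:gram}.

The matrix $(\cR_{t_{\min(i,j)}}(F))_{i,j}$ has determinant $\cR_{t_1}(F)\prod_{i\ge2}(\cR_{t_i}(F)-\cR_{t_{i-1}}(F))$, which is at least $cb^n$ by~\eqref{eq:increasing}. So for each choice of $(t_i)$, the event $\det(\cK(t_i,t_j))\ge cb^n$ is likely. By Fubini's theorem and Markov's inequality, it is likely that this bound holds for at least half of all choices. On that event,
\[
I_n:=\int_{0<t_1<\dots<t_n}\det(\cK(t_i,t_j))\,dt_1\cdots dt_n\ge c(bT)^n=cN^{-2n}.
\]

Given $u$, the variable $\eps_0$ has the law of $\sum_l\nu_l\xi_l^2$. Here the $\xi_l$ are independent standard Gaussians, and the $\nu_l$ are the eigenvalues of the operator with kernel $\cK$ on $L^2(0,\infty)$. By Fredholm's formula, $I_n$ is the $n$th elementary symmetric function of the $\nu_l$. On the likely event we therefore have
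\[
\P(\eps_0\le\varrho\mid u)\le e\prod_l(1+2\nu_l/\varrho)^{-1/2}\le e(\varrho^n/I_n)^{1/2}\le C\varrho^{n/4}.
\]

\emph{Case 2: $\kappa>\Lambda(1)\varrho^{1/2}$.} Now $\eps_0\le\varrho$ implies $\|\theta_0\|_2^2\le C\varrho^{1/2}$. By Assumption~\ref{asmp}, there are infinitely many $j$ with $w_j\ne0$ that are not parallel to $k_0$. For these $j$ the functions $e_j\,(\Pi_{j^\perp}k_0)\cdot\nabla F$ are nonzero, and after normalization they tend weakly to zero. So the functions $V_m\cdot\nabla F$ span an infinite-dimensional space. We can then choose smooth $\varphi_1,\dots,\varphi_n$, orthogonal to $F$, such that
\[
G_t=\big(\langle F,(u_0-u_{-t})\cdot\nabla\varphi_i\rangle\big)_{i\le n}
\]
is a standard Brownian motion in $\R^n$.

The It\^o form of the equation and~\eqref{eq:displacement} give $y_t:=(\langle\sol_{-t,0}F,\varphi_i\rangle)_{i\le n}=G_t+O_*(t)$. Let $T=\varrho^{1/10}$. Given $u$, the Gaussian vector $(\langle\theta_0,\varphi_i\rangle)_{i\le n}$ has covariance at least
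\[
\int_0^Ty_t\otimes y_t\,dt\ge\frac12\int_0^TG_t\otimes G_t\,dt-O_*(T^3)I .
\]
The least eigenvalue of $T^{-2}\int_0^TG_t\otimes G_t\,dt$ has a law independent of $T$, with all negative moments finite. This follows from the Brownian small ball estimate and a net argument. So it is likely that the covariance is at least $T^{5/2}I$. On that event, the conditional probability that $\|\theta_0\|_2^2\le C\varrho^{1/2}$ is at most $C(\varrho^{1/2}T^{-5/2})^{n/2}=C\varrho^{n/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:Lq}, the stationary solution is controlled at the fixed scale $T_0$. Apply Proposition~\ref{prop:multiscale} on finitely many translates of $[T_0/2,T_0]$. We obtain $Z=O_*(1)$ such that, for $t,t'\in[-1,1]$ and dyadic $r\le T_0^2$,
\[
\eps_t\le Z,\qquad|\eps_t-\eps_{t'}|\le Z|t-t'|^\gamma,\qquad|\eps_t-\cD_r(\theta_t)/r|\le Zr^\gamma .
\]
By Lemma~\ref{lem:heat}(ii), after enlarging $Z$ we also have
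\begin{equation}\label{eq:upperall}
\Lambda_\kappa(N)\cS_N(\theta_t)\le Z\qquad\text{for all }N\ge1,\ t\in[-1,1].
\end{equation}

Suppose that $Z\le1/\varrho$ and $\min_{[0,1]}\eps_t\le\varrho$. Then $\eps_t\le2\varrho$ at some point of a fixed grid of mesh $\varrho^{2/\gamma}$. Lemma~\ref{lem:smallball}, stationarity and a union bound show that $1/\min_{[0,1]}\eps_t=O_*(1)$. Enlarging $Z$ again gives~\eqref{eq:epsbounds}.

Given $N$, choose a dyadic $r\in[\tau(N)/2,\tau(N)]$. Then $\cD_r/r\asymp\Lambda_\kappa(N)\cS_N$ and $r\le CN^{-\beta}$. If $N\ge CZ^{2/(\beta\gamma)}$, then $r\le T_0^2$ and $Zr^\gamma\le\eps_t/2$, so~\eqref{eq:SNbounds} holds. Replacing $Z$ by $CZ^{2/(\beta\gamma)}$ completes the proof.
\end{proof}

\section{Exact asymptotics for the isotropic model}\label{s:exact}

Throughout this section $N\to\infty$ and $\kappa N^2/\lambda_N\to0$, so that $T=\tau(N)\asymp1/\lambda_N$. Constants may depend on $F$ and on the test functions. Riemann sums and Potter's bounds give, locally uniformly in $y$,
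\begin{equation}\label{eq:ainfty}
\frac{N^2A(y/N)}{\lambda_N}\longrightarrow a_\infty(y):=\int_{\R^d}(1-\cos2\pi\xi\cdot y)\,\Pi_{\xi^\perp}\frac{d\xi}{|\xi|^{d+2\alpha}} .
\end{equation}
For $s\in(0,1)$, let
\[
c_s=\int_{\R^d}\frac{1-\cos2\pi\xi_1}{|\xi|^{d+2s}}\,d\xi=\frac{\pi^{d/2+2s}\,\Gamma(1-s)}{s\,\Gamma(d/2+s)} .
\]
The matrix $a_\infty$ is isotropic, homogeneous and divergence-free, with trace $(d-1)c_\alpha|y|^{2\alpha}$. In polar coordinates, therefore,
\begin{equation}\label{eq:polar}
\cL_\infty:=a_\infty:\nabla^2=A_0\rho^{2\alpha}\Big(\partial_\rho^2+\frac{d-1+2\alpha}{\rho}\partial_\rho+\frac{d-1+2\alpha}{(d-1)\rho^2}\Delta_{\mathbb S^{d-1}}\Big),
\end{equation}
where $A_0=(d-1)c_\alpha/(d+2\alpha)$. We first prove a pathwise form of Yaglom's law.

\begin{lemma}\label{lem:yaglom}
Let $\eta\in C_c^\infty(\R^d\setminus\{0\})$ be real and even. Put $\psi=\cL_\infty\eta$ and $\psi_N=N^d\psi(N\cdot)$. Then
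\[\sup_{t\in[0,1]}\Big|\lambda_N\Q_{\psi_N}(\theta_t)+\eps_t\int\eta\Big|\longrightarrow0\qquad\text{in every }L^p(\Omega).\]
\end{lemma}

\begin{proof}
Let $\sigma$ and $C_1$ be as in the proof of Proposition~\ref{prop:multiscale}. Put
\[\bar T=T^{1-\sigma},\qquad\bar N=N(\bar T),\qquad\mathsf m(k)=\min(|k|/\bar N,1)^2 .\]
By~\eqref{eq:upperall}, $\theta$ is controlled at scale $\bar T$ from any starting time $s$. Also $[\lambda_N\psi_N]_{\bar N}\le CT^{-1}(\bar T/T)^{C_1}$. Propositions~\ref{prop:onestep} and~\ref{prop:multiscale} show that, uniformly for $t-s\in[\bar T/2,\bar T]$,
\[
\lambda_N\Q_{\psi_N}(\theta_t)-\lambda_N\Q_{P_{t-s}\psi_N}(\theta_s)\qquad\text{and}\qquad\eps_t-\cR_{t-s}(\theta_s)
\]
are $O_*$ of a positive power of $T$. We need only $O(1/\bar T)$ values of $s$, and $\cS_{\bar N}(\theta_s)\le Z\bar T$ for all of them. It thus suffices to prove that, uniformly in $k$ and $t\in[\bar T/2,\bar T]$,
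\begin{equation}\label{eq:star}
\Big|\lambda_N\hat{P_t\psi_N}(k)+\rt_t(k)\int\eta\Big|\le o(1)\,\bar T^{-1}\mathsf m(k).
\end{equation}

If $|z(k)|\le\min(|k|/N,1)^2$, then the positivity of $\mathsf P_t$ and Lemma~\ref{lem:heat}(ii),(iv) give
\begin{equation}\label{eq:domination}
\Big|\sum_{k'}\mathsf P_t(k,k')z(k')\Big|\le C(\hat\hk_t-\hat\hk_{t+T})(k)\le C(T/\bar T)\,\mathsf m(k).
\end{equation}
Let $\eta_N=N^d\eta(N\cdot)$. The function $\lambda_N\psi_N-\cL\eta_N$ is even, has zero mean, and is supported in $|h|\le C/N$. By~\eqref{eq:ainfty} its $L^1$ norm is $o(1/T)$. So~\eqref{eq:domination} allows us to replace $\lambda_N\psi_N$ by $\cL\eta_N$ in~\eqref{eq:star}.

The left side of~\eqref{eq:star} then becomes $|y'(t)|$, where $y(t)=\hat{P_t\eta_N}(k)-\hat\hk_t(k)\int\eta$. Applying~\eqref{eq:domination} to $\hat\eta_N-\int\eta$ gives $|y|\le C(T/\bar T)\mathsf m(k)$. Lemma~\ref{lem:heat}(iii),(iv) and~\eqref{eq:multiplier} give $\bar T^n|y^{(n)}|\le C_n(\bar T/T)^{C_1}\mathsf m(k)$ for every $n$. On our interval, the Landau--Kolmogorov inequality states that
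\[
\bar T\|y'\|_\infty\le C_n\|y\|_\infty+C_n\|y\|_\infty^{1-1/n}\big(\bar T^n\|y^{(n)}\|_\infty\big)^{1/n}.
\]
For large $n$, the right side is at most $C(T/\bar T)^{1/2}\mathsf m(k)$. This proves~\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Consider a sequence of parameters $(N,\kappa)$, and let $Z$ be as in~\eqref{eq:upperall}. The left side of~\eqref{eq:exact} is at most $CZ$, and $Z=O_*(1)$. It therefore suffices to show that, after division by $Z$, it tends to zero almost surely along a subsequence of any given subsequence.

Choose the subsequence so that Lemma~\ref{lem:yaglom} holds almost surely for a countable dense family of functions $\eta$. Fix such a sample point and arbitrary times $t_N\in[0,1]$. Define the even measures
\[
\nu_N=Z^{-1}\lambda_N\sum_k|\hat\theta_{t_N}(k)|^2\,\delta_{k/N}.
\]
By~\eqref{eq:upperall}, $\int\min(|\xi|/M,1)^2d\nu_N\le\lambda_N/\Lambda(MN)$ when $MN\ge1$. By~\eqref{eq:scaling}, it follows that
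\[\nu_N(|\xi|\ge M)\le CM^{-\beta}\quad(M\ge1),\qquad\int_{|\xi|\le M}|\xi|^2d\nu_N\le CM^\beta\quad(M\le1).\]
Along a further subsequence, $\eps_{t_N}/Z$ converges to some $\eps$, and $\nu_N$ converges vaguely on $\R^d\setminus\{0\}$ to some $\nu$. The two tail bounds imply that, locally uniformly in $y$,
\[
2\int(1-\cos2\pi\xi\cdot y)\,d\nu_N\longrightarrow S(y):=2\int(1-\cos2\pi\xi\cdot y)\,d\nu .
\]
Since $\ell$ varies slowly, $\limsup\lambda_N/\Lambda(MN)\le CM^{-2+2\alpha}$ for each $M$. Hence $0\le S(y)\le C|y|^{2-2\alpha}$. Lemma~\ref{lem:yaglom} gives $\cL_\infty S=2\eps$ on $\R^d\setminus\{0\}$, in the sense of distributions.

By~\eqref{eq:polar}, the even function $S-\eps\rho^{2-2\alpha}/(d(1-\alpha)A_0)$ is annihilated by $\cL_\infty$. Its component along a spherical harmonic of even degree $l$ is a combination of the two powers $\rho^\zeta$ with
\[
\zeta(\zeta+d-2+2\alpha)=\frac{d-1+2\alpha}{d-1}\,l(l+d-2).
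\]
The right side is either $0$ or larger than $2d$. At $\zeta=2-2\alpha$ the left side equals $2d(1-\alpha)$. So neither root is $2-2\alpha$, and the bound $C\rho^{2-2\alpha}$ on all of $(0,\infty)$ forces every component to vanish.

Thus $S=\eps\rho^{2-2\alpha}/(d(1-\alpha)A_0)$. Uniqueness in the L\'evy--Khintchine formula gives
\[
\nu=\frac{\eps}{2d(1-\alpha)A_0c_{1-\alpha}}\,\frac{d\xi}{|\xi|^{d+2(1-\alpha)}} .
\]
The identity $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$ shows that the constant is $C_{\rm OC}\,\eps$. Since the times $t_N$ were arbitrary, the theorem follows.
\end{proof}

\section{Lattice inequalities}\label{s:lattice}

We now prove Proposition~\ref{prop:lattice}. Summation along the lines $k+\Z j$ is taken from~\cite{LTZ24} and~\cite[Section 6]{Row25}, and part (a) is a variant of the inequalities there. Part (b) needs a further argument, because one line spreads mass over at most about $J$ points.

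For $m\ge1$, telescoping and Cauchy--Schwarz give
\[
|f(k)|^2\le\frac2m\sum_{l=m}^{2m-1}|f(k+lj)|^2+4m\sum_{l=0}^{2m-2}|f(k+(l+1)j)-f(k+lj)|^2 .
\]
The weight $|\Pi_{j^\perp}k|^2$ is constant on each line. Suppose that $\mathcal C\subset\{|k|\le R\}$ meets each line $k+\Z j$ in at most $n$ points, and let $\mathcal C'=\mathcal C+\{m,\dots,2m-1\}j$. Then
\begin{equation}\label{eq:line}
\sum_{k\in\mathcal C}|\Pi_{j^\perp}k|^2|f(k)|^2\le\frac{2nR^2}m\sum_{k\in\mathcal C'}|f(k)|^2+8m^2\cE_j(f).
\end{equation}

For $M\ge C_0$, let $\mu_M$ be the measure that gives mass $w_j^2|j|^2/\Lambda(M)$ to each $j$ with $|j|\le M$. Its total mass is at most $1$. By~\eqref{eq:nondeg}, for every unit vector $v$,
\begin{equation}\label{eq:robust}
\int_{\mathcal J}|\Pi_{j^\perp}v|^2\,d\mu_M(j)\ge\frac1{2C_0}\qquad\text{whenever }\mu_M(\mathcal J^c)\le\frac1{2C_0}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}(a)]
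Let $U(N)=\sum_{|k|\ge N}|f(k)|^2$ and $\lambda\ge2$. For $|j|\le C_0N$, apply~\eqref{eq:line} with
\[\mathcal C=\{N\le|k|<2N\},\qquad m=\lceil\lambda C_0N/|j|\rceil .\]
Then $n\le3m/\lambda$ and $\mathcal C'\subset\{|k|\ge2N\}$. Integrating against $\mu_{C_0N}$ and using~\eqref{eq:nondeg}, we get
\[
U(N)\le(1+24C_0/\lambda)\,U(2N)+C\lambda^2\cE(f)/\Lambda(N).
\]
Choose $\lambda$ so that $1+24C_0/\lambda\le2^{\beta/2}$, and iterate. The resulting series converges by~\eqref{eq:scaling}. The remainder tends to zero because $\sum|k|^2|f(k)|^2<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}(c)]
For fixed $j$, the part of the ball $\{|h|\le1/(2M)\}$ where $|j\cdot h|\le\eta|j|/M$ has measure at most $C\eta M^{-d}$. Let $\mathcal J_h=\{j:|j\cdot h|>\eta|j|/M\}$. By Fubini's theorem and Markov's inequality, $\mu_M(\mathcal J_h^c)\le1/(2C_0)$ for all $h$ in the ball outside a set of measure $C\eta M^{-d}$. On the ball, $1-\cos2\pi j\cdot h\ge8(j\cdot h)^2$ for $|j|\le M$. The claim now follows from~\eqref{eq:robust} with $\mathcal J=\mathcal J_h$.
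\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}(b)]
Constants may depend on $\varsigma$, and we may assume that $J$ is large. Set
\[
\eta=J^{-\beta\varsigma/(8(d+3))},\qquad M_i=C_0J^{i\beta\varsigma/16}\quad(0\le i\le i_*),
\]
where $i_*$ is the least integer with $i_*\beta\varsigma/16\ge1-\varsigma/4$. Write $\|f\|=\|f\|_{\ell^2}$. Call a unit vector $v$ \emph{bad} if, for some $i<i_*$,
\[
\mu_{M_i}\{j:|\Pi_{j^\perp}v|\le\eta\}>1/(2C_0).
\]

\emph{Step 1: bad directions.} If the sine of the angle between two directions exceeds $2\eta$, the corresponding sets of $j$ are disjoint. So the points of $\mathcal A$ with a bad direction lie in at most $2C_0i_*$ tubes of the form
\[
\mathcal C=\{J/2\le|k|\le2J,\ |\Pi_{v^\perp}k|\le4\eta J\}.
\]
By~\eqref{eq:nondeg}, the set of $j$ with $|\Pi_{j^\perp}v|^2\ge1/(2C_0)$ has $\mu_{\eta J}$-mass at least $1/(2C_0)$. For such $j$ with $|j|\le\eta J$, we have $|\Pi_{j^\perp}k|\ge cJ$ on $\mathcal C$. Also each line in direction $j$ meets $\mathcal C$ in at most $C\eta J/|j|$ points.

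Apply~\eqref{eq:line} with $m=\lceil\lambda\eta J/|j|\rceil$ and $\lambda=\eta^{-\beta/3}$, and integrate over these $j$. Using~\eqref{eq:scaling}, we get
\[
\sum_{k\in\mathcal C}|f(k)|^2\le\frac C\lambda\|f\|^2+C\lambda^2\eta^2\frac{\cE(f)}{\Lambda(\eta J)}\le C\eta^{\beta/3}\Big(\|f\|^2+\frac{\cE(f)}{\Lambda(J)}\Big).
\]

\emph{Step 2: localization near a good direction.} Cover the remaining points of $\mathcal A$ by $C\eta^{-d}$ balls of radius $\eta J/8$, centred at such points. Fix one of these balls, with centre $k_0$. Let $0\le\varphi\le1$ equal $1$ on the ball, vanish outside its double, and have Lipschitz constant $8/(\eta J)$. Define $g$ by $\hat g=\varphi f$, and set
\[
\mathcal J=\{j:|\Pi_{j^\perp}k_0|>\eta|k_0|\},\qquad\Psi(h)=\sum_{j\in\mathcal J}w_j^2|e_j(h)-1|^2 .
\]
For $j\in\mathcal J$ we have $|\Pi_{j^\perp}k|\ge\eta J/4$ on the support of $\varphi$. Parseval's identity and the product rule for differences give
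\[
\int\Psi|g|^2=\sum_{j\in\mathcal J}w_j^2\|(\varphi f)(\cdot+j)-\varphi f\|^2\le\frac{C}{(\eta J)^2}\big(\cE(f)+\Lambda(J)\|f\|^2\big).
\]
Let $\vartheta=\eta^{-d-3}J^{-2}\Lambda(J)$ and $U=\{\Psi\le\vartheta\}\subset\T^d$. The Fourier coefficients of $\mathbf 1_Ug$ are bounded by $|U|^{1/2}\|f\|$, and $\|\mathbf 1_{U^c}g\|_2^2\le\vartheta^{-1}\int\Psi|g|^2$. Hence
\begin{equation}\label{eq:uncertainty}
\sum_{k\in\mathcal A}|\varphi f|^2\le2J^{2-\varsigma}|U|\,\|f\|^2+C\eta^{d+1}\Big(\|f\|^2+\frac{\cE(f)}{\Lambda(J)}\Big).
\end{equation}

\emph{Step 3: the set $U$ is small.} Let $r_i=1/(4M_i)$ and $i<i_*$. Since $k_0/|k_0|$ is not bad, \eqref{eq:robust} shows that the matrix
\[\Sigma=\int_{\mathcal J}\frac{j\otimes j}{|j|^2}\,d\mu_{M_i}(j)\]
satisfies $\tr\Sigma-v\cdot\Sigma v\ge1/(2C_0)$ for all unit vectors $v$. Its two largest eigenvalues are therefore at least $c$. Let $V$ be the plane spanned by the corresponding eigenvectors.

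Suppose that $h,h'\in U$ lie in a common ball of radius $r_i$, and put $y=h-h'$. The function $\Psi^{1/2}$ is even and subadditive, so $\Psi(y)\le4\vartheta$. For $|j|\le M_i$ we have $|e_j(y)-1|\ge4|j\cdot y|$, so $\Psi(y)\ge c\Lambda(M_i)|\Pi_Vy|^2$. Since $J/M_i\ge cJ^{\varsigma/4}$, \eqref{eq:scaling} gives
\[
|\Pi_Vy|^2\le\frac{C\vartheta}{\Lambda(M_i)}\le CM_i^{-2}\eta^{-d-3}(J/M_i)^{-\beta}\le CM_i^{-2}J^{-\beta\varsigma/8}\le Cr_{i+1}^2 .
\]
Thus the part of $U$ in any ball of radius $r_i$ is covered by $C(r_i/r_{i+1})^{d-2}$ balls of radius $r_{i+1}$. Start from a bounded number of balls of radius $r_0$ covering $\T^d$. After $i_*$ steps we find
\[|U|\le Cr_{i_*}^2\le CJ^{-2+\varsigma/2}.\]

Insert this in~\eqref{eq:uncertainty} and sum over the $C\eta^{-d}\le CJ^{\varsigma/8}$ balls. The points with a good direction contribute at most
\[C(J^{-3\varsigma/8}+\eta)\big(\|f\|^2+\cE(f)/\Lambda(J)\big).\]
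Together with Step 1, this proves the claim.
\end{proof}

\end{document}
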